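\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\begin{center}
\Large \bf The order of growth of the codimension\\ of the non-rigid locus
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{quote}
{\small We prove that the hypersurfaces of degree $M$ in ${\mathbb P}^M$ that fail to be factorial and birationally superrigid lie in a closed set whose codimension is at least a fixed positive fraction of the dimension of the parameter space. The fraction cannot exceed $1/8$, so the codimension of the non-rigid locus has the exact order $4^M/\sqrt{M}$.

Bibliography: 18 titles.}
\end{quote}
\vspace{0.5cm}

\noindent {\bf 1. The main result and the plan of its proof.}
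Denote by ${\cal P}_k$ the space of complex forms of degree $k$ in the coordinates $x_1,\dots,x_{M+1}$ on ${\mathbb P}={\mathbb P}^M$, and put
$$
N_k=\dim{\cal P}_k=\binom{M+k}{M},\qquad N=N_M=\binom{2M}{M}.
$$
The hypersurfaces $V=\{F=0\}$ of degree $M$ are the points of ${\cal F}={\mathbb P}({\cal P}_M)$. The factorial and birationally superrigid ones form a subset ${\cal F}_{\rm srigid}$. The dimension and the codimension of a set will always mean those of its Zariski closure.

Eckl and Pukhlikov \cite{EP} proved that $\codim({\cal F}\setminus{\cal F}_{\rm srigid})\geq\binom{M-3}{2}+1$ for $M\geq5$. Pukhlikov \cite{P24} raised the bound to $\binom{M-1}{2}+1$ for $M\geq 8$. We determine this codimension up to a constant factor.

{\bf Theorem 1.} {\it For all sufficiently large $M$,}
$$
2^{-10000}\binom{2M}{M}\ \leq\ \codim({\cal F}\setminus{\cal F}_{\rm srigid})\ \leq\ \binom{2M-3}{M}-M\ <\ \frac18\binom{2M}{M}.
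$$

Since the codimension is positive for every $M\geq5$, it lies between two constant positive multiples of $4^M/\sqrt M$ in that whole range.

The upper bound is elementary. The forms of multiplicity at least $M-2$ at a point $o$ make up a linear subspace of codimension $\binom{2M-3}{M}$. Its general member $z^2q_{M-2}+zq_{M-1}+q_M$ is singular only at $o$, so moving $o$ gives a set of codimension $\binom{2M-3}{M}-M$. The birational involution $z\mapsto -z-q_{M-1}/q_{M-2}$ of such a hypersurface contracts the divisor $\{q_{M-2}=0\}$ to $o$, which rules out superrigidity.

The lower bound holds for a stronger property. Write $H=-K_V$ for the hyperplane class. Let ${\cal F}_{\rm can}$ consist of the factorial hypersurfaces $V$ with terminal singularities such that $(V,\frac1nD)$ is canonical for {\it every} effective divisor $D\sim nH$, $n\geq1$. By the Noether--Fano inequality, ${\cal F}_{\rm can}\subset{\cal F}_{\rm srigid}$. Put $\varepsilon=2^{-10000}$.

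{\bf Theorem 2.} {\it For all sufficiently large $M$ we have $\codim({\cal F}\setminus{\cal F}_{\rm can})\geq\varepsilon N$.}

From now on $M$ is large, and $o(1)$ stands for a quantity tending to zero as $M\to\infty$, uniformly in all other data. We set
$$
c=252,\quad b=4500,\quad t=\lceil 3\log_2M\rceil,\quad d=M-t,\quad \mu=\frac{M-239}{d},\quad n_0=M^3+M.
$$
As $N_{M-k}\leq2^{-k}N$, we have $N_d\leq N/M^3$. Let ${\mathbb G}$ be the Grassmannian of subspaces of codimension $\lfloor 2^{-240}N_d/50\rfloor$ in ${\cal P}_d$.

Let $V$ be normal, $\varphi\colon Y\to V$ a resolution and $E\subset Y$ a prime divisor. We attach to $E$ the following data.
\begin{itemize}
\item The valuation $v=\ord_E$, the discrepancy $a$ and the log discrepancy $A=a+1$. For a space of forms $W$ we put $v(W)=\min_{g\in W}v(g)$.
\item The number $\delta=v(D)/n$, whenever an effective divisor $D\sim nH$ is given.
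\item The orders $\omega_r=\min(v(x_1),\dots,v(x_r))$ of the ideals of the subspaces $\Lambda_r=\{x_1=\dots=x_r=0\}$, and the sum $\sigma=\omega_{c+1}+\dots+\omega_M$. Note that $\omega_1\geq\dots\geq\omega_{M+1}=0$.
\item The {\it weights} $w_1\geq\dots\geq w_{M-1}\geq0$. To define them, let $R={\cal O}_{Y,E}$, with a uniformizer $\pi$, and let $\Omega$ be the stalk of $\Omega^1_Y(\log E)$ at the generic point of $E$. Then the cokernel of $\Omega^1_V\otimes R\to\Omega$ is $\bigoplus_r R/\pi^{w_r}$.
\end{itemize}
We impose four conditions of general position on $V$.
\begin{itemize}
\item[(R1)] $\codim_{\mathbb P}\Sing V>b$.
\item[(R2)] $A\geq w_1+\dots+w_b$ for every $E$.
\item[(R3)] $\delta+\omega_4\leq a$ for every prime divisor $D\sim nH$ with $n\leq d$ and every exceptional $E$.
\item[(R4)] For every prime divisor $D\sim nH$ with $d<n\leq n_0$ and every $E$ there is $W\in{\mathbb G}$ such that
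$$
\mu\, v(W)>\tfrac43\delta+\sigma-1.11A.
$$
\end{itemize}
By Grothendieck's theorem \cite{CL}, (R1) makes $V$ a factorial variety, with $\mathop{\rm Pic}V={\mathbb Z}H$. The other conditions are considered only when (R1) holds.

{\bf Proposition 1.} {\it The hypersurfaces violating one of the conditions {\rm (R1)--(R3)} form a set of codimension greater than $2\varepsilon N$.}

{\bf Proposition 2.} {\it The hypersurfaces satisfying {\rm (R1), (R2)} and violating {\rm (R4)} form a set of codimension greater than $2\varepsilon N$.}

These are proved in Sections 2 and 3. Let ${\cal U}\subset{\cal F}$ be the largest open set on which (R1)--(R4) hold, so that $\codim({\cal F}\setminus{\cal U})>2\varepsilon N$. It is invariant under the Borel subgroup of $GL_{M+1}$ that preserves the flag $\{\Lambda_r\}$.

We record two consequences of the conditions. First, (R2) and Lemma 1(ii) below give
\begin{equation}\label{weights}
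\omega_{r+1}\leq w_r\leq A/r\quad(1\leq r\leq b),\qquad A\geq\min(b,\codim_V\varphi(E)).
\end{equation}
In particular, $V$ is terminal and $A\leq2a$ for exceptional $E$.

Second, by \cite[Proposition 5]{P02}, an effective cycle $Z\sim mH^k$ on $V$, where $2k+1<M$, has multiplicity at most $m$ along any $k$-dimensional subvariety disjoint from $\Sing V$. Under (R1) every subvariety $S\subset V$ of codimension at most $c$ contains a surface disjoint from $\Sing V$. Hence
\begin{equation}\label{mult}
\mult_SZ\leq m\qquad\mbox{if}\quad k\leq2,\ \codim_VS\leq c.
\end{equation}
A boundary of multiplicity at most 1 on a smooth variety is canonical \cite[3.14.1]{K}. So for any effective $D\sim nH$
\begin{equation}\label{low}
\delta\leq a\qquad\mbox{if}\quad 2\leq\codim_V\varphi(E)\leq c.
\end{equation}

Condition (R4) lets us replace the flag and a part of $D$ by a linear system $W$, which can be fixed at the cost of few parameters. Degenerating $W$ gives the flag back. Each round of this procedure lowers the coefficient of $D$ in the Noether--Fano inequality by more than it lowers that of the discrepancy. To be precise, for $0\leq k\leq15M$ put
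$$
\alpha_k=20M-\tfrac1{12}-\tfrac54k,\qquad \beta_k=20M-\tfrac43k.
$$
Then $\alpha_k\geq M$, $\beta_{15M}=0$, and $\beta_k\leq\alpha_k$ for $k\geq1$. Let ${\cal B}_k$ be the set of $V\in{\cal U}$ that carry a prime divisor $D\sim nH$ with $d<n\leq n_0$ such that
\begin{equation}\label{NF}
\alpha_ka<\beta_k\delta+\sigma
\end{equation}
for some $E$ with $\codim_V\varphi(E)\geq c$. In Section 4 we prove

{\bf Proposition 3.} {\it If $k<15M$ and ${\cal B}_k$ is non-empty of codimension at most $\frac32\varepsilon N$, then ${\cal B}_{k+1}$ is non-empty and}
$$
\codim{\cal B}_{k+1}\leq\codim{\cal B}_k+(M+1)N_d.
$$

{\bf Proof of Theorem 2.} We check first that ${\cal U}\setminus{\cal F}_{\rm can}\subset{\cal B}_0$. For $V\in{\cal U}\setminus{\cal F}_{\rm can}$ there are $D\sim nH$ and an exceptional $E$ with $\delta>a$. By linearity we may take $D$ prime. Then $n>d$ by (R3), and $\codim_V\varphi(E)>c$ by (\ref{low}). If $n\leq n_0$, this already gives $V\in{\cal B}_0$.

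If $n>n_0$, the multiplier ideal ${\cal J}={\cal J}(V,\frac{M^3}{n}D)$ is trivial in codimension one. By Nadel vanishing, ${\cal J}(k)$ has no higher cohomology for $k\geq M^3$. So ${\cal J}$ is $(n_0-1)$-regular and ${\cal J}(n_0-1)$ is globally generated (see \cite{L} for multiplier ideals and regularity). Therefore $|{\cal J}(n_0)|$ has no fixed components and defines a birational map, and its general member $D'$ is prime. We have
$$
v(D')>M^3\delta-A>(M^3-2)a\geq n_0\frac{\alpha_0}{\beta_0}a,
$$
because $\alpha_0/\beta_0=1-1/(240M)$. Again $V\in{\cal B}_0$.

If the theorem fails, then $\codim{\cal B}_0<\varepsilon N$. Since $15M(M+1)N_d\leq\frac12\varepsilon N$, Proposition 3 can be applied $15M$ times, and ${\cal B}_{15M}\neq\emptyset$. For $k=15M$ inequality (\ref{NF}) gives $Ma<\sigma$. But $\sigma\leq M\omega_{c+1}\leq MA/c\leq Ma$ by (\ref{weights}). Q.E.D.

{\bf Remark 1.} (i) We made no attempt to optimize $\varepsilon$. We expect that for large $M$ the upper bound $\binom{2M-3}{M}-M$ is the exact value, but we do not prove this.

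(ii) Every smooth $V$ is superrigid by de Fernex's theorem \cite{dF13}. Criteria of superrigidity for singular hypersurfaces, in terms of bounds on their singularities, were given by de Fernex \cite{dF17} and by Liu and Zhuang \cite{LZ}. The best published estimate of the codimension that we know is the quadratic one of \cite{P24}.

(iii) The property defining ${\cal F}_{\rm can}$ is Pukhlikov's divisorial canonicity. He proved it for general hypersurfaces in \cite{P05}. For a quadratic estimate of $\codim({\cal F}\setminus{\cal F}_{\rm can})$ see \cite[Section 2]{P19}.

(iv) Several ideas below are borrowed. The combination of (\ref{mult}) with the inequality of \cite{dFEM} and Nadel vanishing on linear sections comes from \cite{dF13,Z}. Passing to monomial ideals and counting lattice points follows \cite{dFEM,Z}. Bounding a locus through its tangent space is familiar from Noether--Lefschetz theory \cite{G}, and the first step in our treatment of (R2) is a form of Teissier's idealistic Bertini theorem \cite{T}. Lemma 1(i) is the known relation between the usual and the Mather discrepancies (for the latter see \cite{dFEI}). Lemma 2 is proved by the classical fourth moment method.\vspace{0.3cm}


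\noindent {\bf 2. Tangent spaces and the first three conditions.} In this section we prove Proposition 1. Given $E$, we work in a standard affine chart that meets $\varphi(E)$, with coordinates $z_1,\dots,z_M$ and derivations $\partial_1,\dots,\partial_M$. Let $f$ be the equation of $V$ in this chart, and let $j=\min_pv(\partial_pf)$ be the order of the Jacobian ideal. The numbers $\pi^{w_r}$ are the elementary divisors of the map
$$
\Phi\colon R^M=\bigoplus_pR\,dz_p\to\Omega.
$$
For a polynomial $h$ we have $\Phi(\nabla h)=dh\in h\,\Omega$.

{\bf Lemma 1.} {\it {\rm (i)} $A=w_1+\dots+w_{M-1}-j$.

{\rm (ii)} $w_r\geq\omega_{r+1}$, and $w_r\geq1$ for $r\leq\codim_V\varphi(E)$.

{\rm (iii)} Let $\zeta=\sum\zeta_p\partial_p$, where $\zeta_p\in\pi^{-\rho}R$, satisfy $\zeta f=0$ on $V$. Then $v(\zeta h)\geq v(h)-w_1-\rho$ for every polynomial $h$.}

{\bf Proof.} (i) The wedge product of all the $dz_q$ with $q\neq p$ is $\pm\partial_pf$ times a generator of the canonical sheaf of $V$. That generator has order $A$ in $\bigwedge^{M-1}\Omega$. The least order of these products is $\sum w_r$.

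(ii) If $\omega_{r+1}>0$, then $x_1,\dots,x_{r+1}$ have a common zero in the chart. So their gradients are independent constant vectors, and they are mapped into $\pi^{\omega_{r+1}}\Omega$. Modulo $\pi^{\omega_{r+1}}$ the image of $\Phi$ is thus generated by $M-r-1$ elements, which gives the first claim. The second one holds because the rank of $\Phi$ modulo $\pi$ is $\dim\varphi(E)$.

(iii) The field $\zeta$ is a derivation of ${\mathbb C}(V)$. Pairing with it sends $\Phi(R^M)$ into $\pi^{-\rho}R$, and $\Phi(R^M)\supset\pi^{w_1}\Omega$. Q.E.D.

{\bf Lemma 2.} {\it Let $m$ be sufficiently large and $k/m$ sufficiently close to $1$. For any real $u_1,\dots,u_m$, at least $1/40$ of all monomials $y_1^{e_1}\cdots y_m^{e_m}$ of degree $k$ satisfy $\sum u_pe_p\leq\frac km\sum u_p$.}

{\bf Proof.} The claim is trivial if all $u_p$ are equal. Otherwise we may assume that $\sum u_p=0$ and $\sum u_p^2=1$. Choose the monomial uniformly at random and put $X=\sum u_pe_p$, so that ${\bf E}X=0$. For fixed $s_1,\dots,s_4\geq0$ with sum $s$ we have
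$$
{\bf E}\prod_{p=1}^4\binom{e_p}{s_p}=\frac{k(k-1)\cdots(k-s+1)}{m(m+1)\cdots(m+s-1)}\longrightarrow1
$$
as $m\to\infty$, $k/m\to1$. So the joint moments of $e_1,\dots,e_4$ tend to those of independent variables taking each value $e\geq0$ with probability $2^{-e-1}$. The second and fourth cumulants of this law are $2$ and $26$.

Now ${\bf E}X^2$ and ${\bf E}X^4$ are polynomials in the power sums of the $u_p$. Their coefficients are linear combinations of the joint moments above, and these combinations do not depend on $m$. Hence, uniformly in $u$,
$$
{\bf E}X^2=2+o(1),\qquad {\bf E}X^4=12+26\sum u_p^4+o(1)\leq38+o(1).
$$
By H\"older's inequality $({\bf E}X^2)^3\leq({\bf E}|X|)^2\,{\bf E}X^4$. As ${\bf E}X=0$, the Cauchy--Schwarz inequality gives $({\bf E}|X|)^2\leq4\,{\bf P}(X<0)\,{\bf E}X^2$. Therefore ${\bf P}(X<0)\geq\frac1{38}-o(1)$. Q.E.D.

{\bf Lemma 3.} {\it If $U\subset{\cal P}_M$ is a subspace of codimension at most $3\varepsilon N$, then for every $E$ over a normal hypersurface $V$}
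$$
v(U)\leq w_{b+1}+\dots+w_{M-1}.
$$

{\bf Proof.} Put $m=M-b$ and let $y_m$ be the coordinate that is equal to 1 in our chart. Choose general linear forms $y_1,\dots,y_{m-1}$. Then
$$
\eta=d(y_1/y_m)\wedge\dots\wedge d(y_{m-1}/y_m)
$$
has order $w_{b+1}+\dots+w_{M-1}$ in $\bigwedge^{m-1}\Omega$, since this is the least order of an $(m-1)$-minor of $\Phi$. In particular, the projection of $V$ to ${\mathbb P}^{m-1}$ is dominant. Let $U'$ be the space of forms $g(y_1,\dots,y_m)$ of degree $m$ with $y_m^bg\in U$. Its codimension is at most
$$
3\varepsilon N<\tfrac1{80}4^{-b}N\leq\tfrac1{40}\tbinom{2m-1}{m}.
$$

We claim that $({\mathbb P}^{m-1},U')$ is log canonical. The subspaces of the same dimension for which this fails form a closed subset of the Grassmannian, invariant under the diagonal torus. If it is non-empty, it contains a subspace $U''$ spanned by monomials. By Lemma 2, every divisorial valuation $u$ over ${\mathbb P}^{m-1}$ satisfies $u(U'')\leq u(y_1\cdots y_m)$. The union of the coordinate hyperplanes is log canonical, so this is a contradiction.

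Thus a general $g\in U'$ defines a log canonical divisor. Over the chart $y_m=1$ the form $\eta/g$ then has logarithmic poles on a log resolution of that divisor. Logarithmic forms pull back to logarithmic forms, so $\eta/g\in\bigwedge^{m-1}\Omega$. Hence $v(y_m^bg)=v(g)$ does not exceed the order of $\eta$. Q.E.D.

Now let $T$ be an irreducible variety with a morphism to ${\cal P}_M$ such that the hypersurface over a general point satisfies (R1). Take a log resolution of finitely many non-zero ideal sheaves on the total space of this family. Its normal crossing divisor includes the exceptional locus. After shrinking $T$, we may assume the following:
\begin{itemize}
\item $T$ is smooth, and the rank of the differential of $T\to{\cal P}_M$ equals the dimension of the image;
\item the resolution and all strata of its normal crossing divisor are smooth over $T$, and on each fibre $V$ we get a log resolution.
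\end{itemize}
We call the components $E$ of the normal crossing divisor on a fibre {\it marked}. We write ${\cal E}$ for the corresponding component on the resolution of the total space.

Let $\psi$ be a non-negative combination of the orders of the resolved ideals, $U$ a space of forms and $\lambda>0$. An inequality $v(U)\geq\psi$ or $v(U)>\psi-\lambda A$ holds for all divisors over $V$ once it holds for the marked ones $E_\nu$. Indeed,
$$
v(U)\geq\sum v(E_\nu)\ord_{E_\nu}(U),\qquad \psi=\sum v(E_\nu)\psi(E_\nu),\qquad A\geq\sum v(E_\nu)A(E_\nu),
$$
and $A>0$ if all $v(E_\nu)$ vanish.

For a tangent vector $\theta$ to $T$, a dot denotes differentiation of coefficients along $\theta$.

{\bf Lemma 4.} {\it Let $E$ be a marked divisor over the point of $T$ at which $\theta$ is taken. There is $\xi=\sum\xi_p\partial_p$ with $\xi_p\in R$ such that $\dot f+\xi f=0$ on $V$ and
$$
v(\dot h+\xi h)\geq\ord_{\cal E}h
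$$
for every polynomial $h(z)$ whose coefficients are functions on $T$ regular at that point.}

{\bf Proof.} Extend $\theta$ to a local vector field on $T$. The resolution and ${\cal E}$ are smooth over $T$, so near the generic point of $E$ this field lifts to a field $\tilde\theta$ tangent to ${\cal E}$. Put $\xi_p=\tilde\theta(z_p)$, restricted to the fibre. On the fibre $\tilde\theta h=\dot h+\xi h$. It remains to note that $\tilde\theta$ preserves the powers of the ideal of ${\cal E}$, and that $f$ vanishes on the total space. Q.E.D.

{\bf Proof of Proposition 1.} {\it Condition} (R1). Let $T\subset{\cal P}_M$ be a component of the closed set where it fails. The relative singular locus has a component that dominates $T$ with fibres of dimension at least $M-b$. By generic smoothness, tangent vectors to $T$ at a general point $F$ lift to this component at the general points $x$ of its fibre. Differentiating $F(x)=0$, we get $\dot F(x)=0$. So the tangent space to $T$ consists of forms vanishing on a variety of dimension at least $M-b$. No non-zero form in $M-b+1$ general linear forms does so. Hence $\codim T\geq\binom{2M-b}{M}>2\varepsilon N$.

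{\it Condition} (R2). Let $T$ be a component of the closure of the set where (R1) holds and (R2) fails, and suppose that $\codim T\leq2\varepsilon N$. Resolve the Jacobian ideal and shrink $T$ as above. Let $U$ be the tangent space at any of its points. By Lemma 4, $v(U)\geq j$ for marked divisors, and so for all divisors. Lemmas 3 and 1(i) now give (R2). This is a contradiction, since the hypersurfaces violating (R2) are dense in $T$.

{\it Condition} (R3). Fix $n\leq d$. Consider the pairs $(F,G)\in{\cal P}_M\times{\cal P}_n$ such that $V$ satisfies (R1) and $G$ cuts out a prime divisor $D$ violating (R3). Suppose that a component $T$ of the closure of this set has image of codimension at most $2\varepsilon N$ in ${\cal P}_M$. Resolve the ideal of $\Lambda_4$, the divisor of $G$, and the divisors of all partial derivatives of $G$, of all orders, that are not identically zero. Shrink $T$ and pick one of our pairs in it.

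The forms $\dot F$ coming from tangent vectors with $\dot G=0$ fill a subspace of codimension at most $2\varepsilon N+N_d\leq3\varepsilon N$. Let $E$ be marked and exceptional. By Lemmas 3 and 1(i), one of these vectors satisfies
$$
\rho:=v(\dot f)-j\leq A-w_1-w_2-w_3.
$$
Take $\xi$ from Lemma 4, which also shows that $\rho\geq0$. Let $g$ be $G$ written in the chart, and let $h$ be $g$ or one of its derivatives. Then $\dot h=0$, so $v(\xi h)\geq v(h)$. The field $\zeta=\partial_p+(\partial_pf/\dot f)\,\xi$ annihilates $f$ and has coefficients in $\pi^{-\rho}R$. By Lemma 1(iii),
$$
v(\partial_ph)\geq\min\{v(\zeta h),\,v(\xi h)-\rho\}\geq v(h)-w_1-\rho.
$$
At most $n$ differentiations turn $g$ into a non-zero constant. Using Lemma 1(ii), we get
$$
\delta\leq w_1+\rho\leq A-w_2-w_3\leq a-\omega_4.
$$
So in the crepant pull-back of the pair $(V,\frac1nD+\Lambda_4\cap V)$ to the resolution, the only positive coefficient is $1/n$, at the smooth strict transform of $D$. The pair is therefore canonical, contrary to the choice of $(F,G)$. Q.E.D.\vspace{0.3cm}


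\noindent {\bf 3. Divisors of high degree.} In this section we prove Proposition 2. Fix $n$ with $d<n\leq n_0$. Consider the pairs $(F,G)\in{\cal P}_M\times{\cal P}_n$ such that $V$ satisfies (R1), (R2) and $G$ cuts out a prime divisor $D$ violating (R4). Suppose that a component $T$ of the closure of this set has image of codimension at most $2\varepsilon N$ in ${\cal P}_M$. Resolve the divisor of $G$ and the ideals of all $\Lambda_r$. We shall shrink $T$ finitely many times, and $(V,D)$ will be one of our pairs in what remains. We show that it satisfies the inequality of (R4) for every $E$, which is a contradiction.

{\bf Lemma 5.} {\it If $\codim_V\varphi(E)\leq c$, then $\frac43\delta<A$.}

{\bf Proof.} This is clear if $S=\varphi(E)$ is a divisor. Otherwise suppose that $v(g)\geq\frac34nA$, where $g$ is the equation of $D$ in the chart. At a general point of $D$ the gradients of $f$ and $g$ are independent. So for some $p,q$ the polynomial $g'=\partial_pf\,\partial_qg-\partial_qf\,\partial_pg$ does not vanish on $D$. Regarded as a form of degree $n+M-2$, it cuts out on $D$ a cycle $Z\sim n(n+M-2)H^2$. By Lemma 1(iii) and (\ref{weights}),
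$$
v(g')\geq v(g)-w_1\geq(\tfrac34n-1)A.
$$
A general point $x\in S$ is a smooth point of $V$. The log canonical threshold of the ideal $(g,g')$ at $x$ is at most $(\frac34n-1)^{-1}$. It does not increase on restriction to a general surface section through $x$. On a smooth surface, an ideal of finite colength with threshold $\lambda$ has multiplicity at least $4/\lambda^2$ \cite[Theorem 0.1]{dFEM}. Together with (\ref{mult}) this gives
$$
4(\tfrac34n-1)^2\leq\mult_SZ\leq n(n+M-2).
$$
Hence $\frac54n\leq M+4$, which is impossible for $n>d$. Q.E.D.

For Lemma 8 we need one member of the flag to occur with a large coefficient. Put $l=\lfloor M^{1/3}\rfloor$ and fix one of the $2l$ indices
\begin{equation}\label{index}
i=M-2lq,\qquad 0\leq q<2l.
\end{equation}
Replace each of the summands $\omega_{i-2l+1},\dots,\omega_i$ of $\sigma$ by $\omega_i$, and call the result $\sigma_i=\sum_{r=c+1}^Mm_r\omega_r$. Then
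\begin{equation}\label{profile}
m_i=2l,\qquad\sum_{r\leq q}m_r\leq q-c\quad(c\leq q\leq M).
\end{equation}
Set $\psi=\frac43\delta+\sigma_i$, $e=M-c+2$, and
$$
I=\{g\in{\cal P}_e\ |\ v(g)>\psi-A\ \mbox{for all}\ E\}.
$$

{\bf Lemma 6.} {\it The form $F$ lies in the ideal generated by $I$.}

{\bf Proof.} Let ${\cal J}\subset{\cal O}_V$ be the multiplier ideal of $\frac4{3n}D+\sum m_r(\Lambda_r\cap V)$, and let ${\cal I}\subset{\cal O}_{\mathbb P}$ be its preimage. Then $I=H^0({\cal I}(e))$ and $F\in H^0({\cal I}(M))$. So it suffices to show that ${\cal I}$ is $e$-regular.

Take a general flag ${\mathbb P}^c\subset\dots\subset{\mathbb P}^M$. Let ${\cal I}_q$ and ${\cal J}_q$ be the restrictions of our ideals to ${\mathbb P}^q$ and to $V_q=V\cap{\mathbb P}^q$. By Lemma 5 the zero set of ${\cal I}$ has codimension greater than $c$ in ${\mathbb P}$. So ${\cal I}_c$ is trivial, and hence $e$-regular.

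Let $q>c$ and assume that ${\cal I}_{q-1}$ is $e$-regular. The exact sequence
$$
0\to{\cal I}_q(-1)\to{\cal I}_q\to{\cal I}_{q-1}\to0
$$
and Serre vanishing give $H^p({\cal I}_q(e-p))=0$ for $p\geq2$. As the flag is general, ${\cal J}_q$ is the multiplier ideal of the restricted pair. Only the $\Lambda_r$ with $r\leq q$ meet ${\mathbb P}^q$, and $K_{V_q}=(M-1-q)H$. Since
$$
e-1>(M-1-q)+\tfrac43+(q-c),
$$
Nadel vanishing and (\ref{profile}) give $H^1({\cal J}_q(e-1))=0$. The kernel of ${\cal I}_q\to{\cal J}_q$ is ${\cal O}(-M)$, so $H^1({\cal I}_q(e-1))=0$ as well. Q.E.D.

{\bf Lemma 7.} {\it There is a subspace $U\subset{\cal P}_M$ of codimension at most $2\varepsilon N+20N_e$ such that $v(U)>\psi-\frac{21}{20}A$ for all $E$.}

{\bf Proof.} For a marked $E$ put $k=\lfloor\psi-A\rfloor+1$. This number depends only on ${\cal E}$, and $I$ is defined by the conditions $v(g)\geq k$ for marked $E$. By generic base change we may shrink $T$ so that the spaces $I$ form a vector bundle whose sections satisfy $\ord_{\cal E}\geq k$. Choose general $g_1,\dots,g_{20}\in I$ and extend them to local sections. Let $U$ consist of the forms $\dot F$ for all tangent vectors with
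$$
\dot g_1=\dots=\dot g_{20}=0.
$$
Its codimension is as claimed. Since $w_{20}\leq A/20$, it is enough to prove that $v(U)\geq k':=k-w_{20}$ for every marked $E$. We may assume that $k'>0$.

Choose a basis $\epsilon_0,\dots,\epsilon_{M-1}$ of $R^M$ such that $\Phi(\epsilon_0)=0$ and the elements $\pi^{-w_r}\Phi(\epsilon_r)$, $r\geq1$, form a basis of $\Omega$. For $g\in I$ we have $\Phi(\nabla g)\in\pi^k\Omega$. So modulo $\pi^{k'}$ the gradient $\nabla g$ lies in the span of $\epsilon_0,\dots,\epsilon_{19}$. As $R$ is a discrete valuation ring, the submodule $\Gamma\subset(R/\pi^{k'})^M$ spanned by all these gradients needs at most 20 generators. By Nakayama's lemma it is generated by $\nabla g_1,\dots,\nabla g_{20}$. A general choice of the $g_s$ achieves this for the finitely many marked divisors at once.

By Lemma 6 and the Leibniz rule, the class of $\nabla f$ lies in $\Gamma$. For our tangent vectors Lemma 4 gives $v(\xi g_s)\geq k$ for all $s$. Therefore $v(\dot f)=v(\xi f)\geq k'$. Q.E.D.

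The next lemma lowers the degree from $M$ to $d$ at almost no cost in relative codimension.

{\bf Lemma 8.} {\it There is a subspace $W\subset{\cal P}_d$ with
$$
\frac{\codim W}{N_d}\leq\frac{\codim U}{N}+o(1)
$$
such that $v(W)>\psi-t\omega_i-\frac{21}{20}A$ for all $E$.}

{\bf Proof.} Put $\chi=\frac{20}{21}\psi+\frac1{21}v(U)$. By Lemma 7, $v(U)>\chi-A$ and $\chi>\psi-\frac1{20}A$. For $0\leq k\leq l$ define
$$
W_k=\{g\in H^0(V,(M-l+k)H)\ |\ v(g)>\chi-(l-k)\omega_i-A\ \mbox{for all}\ E\}.
$$
Then $W_l$ contains the image of $U$, so $\dim W_l\geq\dim U-1$. The space $W=W_{l-t}\subset{\cal P}_d$ satisfies the required inequality, and it remains to estimate its dimension.

Let $\varphi\colon Y\to V$ be a log resolution of $D$, the $\Lambda_r$ and the base ideal of $U$. Let $L_r$ and $L_U$ be the free moving parts of the pull-backs of $\langle x_1,\dots,x_r\rangle$ and $U$. Put
$$
Q=(M+1)\varphi^*H-\sum_{E\subset Y}\chi(E)E-lL_i.
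$$
Then $W_k=H^0(Y,K_Y+\lceil Q\rceil+kL_i)$. Numerically
$$
Q\equiv\Bigl(\tfrac{20}{21}\sum m_rL_r-lL_i\Bigr)+\tfrac1{21}L_U+\Bigl(1+\tfrac{20}{21}(c-\tfrac43)\Bigr)\varphi^*H,
$$
and the first bracket is nef because $m_i=2l$.

For $q\leq l$ let $Y_q\subset Y$ be the intersection of $q$ divisors in $|L_i|$ given by general linear combinations of $x_1,\dots,x_i$. It is smooth and transversal to the normal crossing divisor, and $Q$ is nef and big on each of its components. Put
$$
h_q(k)=h^0(Y_q,K_{Y_q}+\lceil Q\rceil+kL_i).
$$
By Kawamata--Viehweg vanishing, $h_q(k+1)=h_q(k)+h_{q+1}(k)$ for $k\geq0$, $q<l$. Hence
$$
\dim W_k=\sum_q\binom kq h_q(0).
$$
The same vanishing shows that $W_q$ restricts onto $H^0(Y_q,K_{Y_q}+\lceil Q\rceil)$. This restriction kills the forms in the ideal of our $q$ linear forms. So $h_q(0)$ is at most the dimension of the space of forms of degree $M-l+q$ on ${\mathbb P}^{M-q}$. That is,
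$$
h_q(0)=(1-\gamma_q)\binom{2M-l}{M-q},\qquad 0\leq\gamma_q\leq1.
$$
By Vandermonde's identity,
\begin{equation}\label{mix}
1-\frac{\dim W_k}{N_{M-l+k}}=\sum_qP_k(q)\gamma_q,\qquad P_k(q)=\binom kq\binom{2M-l}{M-q}\Big/\binom{2M-l+k}{M}.
\end{equation}
The hypergeometric distribution $P_k$ has mean at least $k/2$ and variance at most $k/4$. By Chebyshev's inequality, the values $q<l/2-l^{2/3}$ have total $P_{l-t}$-mass $o(1)$. For the remaining $q\leq l-t$,
$$
\frac{P_{l-t}(q)}{P_l(q)}=\prod_{s=0}^{t-1}\frac{l-q-s}{l-s}\cdot\frac{2M-s}{M-s}\leq(1+2l^{-1/3})^t\Bigl(1+\frac tM\Bigr)^t=1+o(1).
$$
So the value of (\ref{mix}) for $k=l-t$ exceeds its value for $k=l$ by at most $o(1)$. Q.E.D.

Now we can verify (R4). As $N_e\leq2^{-250}N$, the subspace of Lemma 8 satisfies
$$
\codim W\leq\bigl(2\varepsilon+20\cdot2^{-250}+o(1)\bigr)N_d\leq2^{-240}N_d/50.
$$
Passing to a subspace of $W$, we may assume that $W\in{\mathbb G}$.

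Given $E$, we choose $i$ as follows. The sum of the differences $\omega_{i-2l}-\omega_i$ over the $2l$ indices (\ref{index}) is at most $\omega_{M-4l^2}\leq\omega_{b+1}$. So for one of them
$$
\sigma-\sigma_i\leq2l(\omega_{i-2l}-\omega_i)\leq\omega_{b+1}.
$$
Further, $\sigma\geq(i-c)\omega_i$ and $\mu-1=(t-239)/d>0$. Since $tl^2/M\to0$, we have $(\mu-1)(i-c)-\mu t=-239+o(1)$. Hence
$$
\mu(\sigma-t\omega_i)\geq\sigma-240\,\omega_i\geq\sigma-240\,\omega_{b+1}.
$$
For this $i$, Lemma 8 gives
$$
\mu\,v(W)>\tfrac43\delta+\sigma-242\,\omega_{b+1}-\tfrac{21}{20}\mu A\geq\tfrac43\delta+\sigma-1.11A,
$$
because $\omega_{b+1}\leq A/4500$ and $\mu=1+o(1)$. This proves Proposition 2.\vspace{0.3cm}


\noindent {\bf 4. Degeneration to the flag.} In this section we prove Proposition 3. We need to know that non-canonical singularities survive specialization.

{\bf Lemma 9.} {\it Let ${\cal V}\to T$ be a family of normal hypersurfaces in ${\mathbb P}$. Let ${\cal Z}$ be a non-negative linear combination of closed subschemes of ${\cal V}$, none of which contains a fibre. Then the set of $\tau\in T$ for which $(V_\tau,Z_\tau)$ is not canonical is closed.}

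{\bf Proof.} Canonicity is read off from the coefficients of the crepant boundary on a log resolution. The exceptional coefficients must be at most $0$, all must be at most $1$, and those of two meeting components must have sum at most $1$. By generic simultaneous resolution and Noetherian induction, our set is constructible. So we may assume that $T$ is a smooth curve and that the general fibre is not canonical, and we must show that no fibre is.

In that case ${\cal V}$ is a normal local complete intersection. By the same criterion, $({\cal V},{\cal Z})$ has a divisor of negative discrepancy whose centre ${\cal S}$ has codimension at least 2 and maps onto $T$. We use three facts about minimal log discrepancies of pairs $(X,Z)$, where $X$ is a normal local complete intersection.
\begin{itemize}
\item At a general closed point of a subvariety $S$, the minimal log discrepancy is $\dim S$ plus its value at the generic point of $S$ \cite[Proposition 2.3]{A}.
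\item It is lower semicontinuous on closed points \cite[Theorem 1.2]{EM}.
\item If $X'\ni x$ is a normal Cartier divisor not contained in the support of $Z$, then $\mld(x;X',Z|_{X'})=\mld(x;X,X'+Z)$ \cite[Theorem 1.1]{EM}.
\end{itemize}
The first two give $\mld(x;{\cal V},{\cal Z})<1+\dim{\cal S}$ for all $x\in{\cal S}$. Let $S$ be a component of ${\cal S}\cap V_\tau$. By the third fact, for $x\in S$
$$
\mld(x;V_\tau,Z_\tau)\leq\mld(x;{\cal V},{\cal Z})-1<1+\dim S.
$$
So the minimal log discrepancy of the fibre at the generic point of $S$ is less than 1, while $\codim_{V_\tau}S\geq2$. Q.E.D.

{\bf Proof of Proposition 3.} Let ${\cal R}\subset{\cal U}\times{\mathbb G}$ be the set of pairs $(V,W)$ such that
\begin{equation}\label{traded}
(\alpha_k-\tfrac98)\,a<\beta_{k+1}\delta+\mu\,v(W)
\end{equation}
for some effective $D\sim nH$ with $1\leq n\leq n_0$ and some exceptional $E$. This condition says that a certain pair is not canonical. The systems $|nH|$ form projective bundles over ${\cal U}$, so ${\cal R}$ is closed by Lemma 9. It is also invariant under the Borel subgroup.

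The image of ${\cal R}$ in ${\cal U}$ contains ${\cal B}_k$. Indeed, a divisor $E$ as in (\ref{NF}) has $A\geq c$ by (\ref{weights}), so $1.11A\leq\frac98a$. Then (\ref{NF}) and (R4) give (\ref{traded}).\vspace{0.1cm}

{\it Step 1: fixing $W$.} Put $s=\dim{\cal B}_k-(M+1)N_d$. We show that some fibre of ${\cal R}\to{\mathbb G}$ has dimension at least $s$. Take a component ${\cal R}'$ of ${\cal R}$ whose image in ${\cal U}$ has dimension at least $\dim{\cal B}_k$. Consider the irreducible variety
$$
X=\{(V,W,g)\ |\ (V,W)\in{\cal R}',\ g=(g_1,\dots,g_{M+1})\in W^{M+1}\}
$$
and its image $X'$ in ${\cal U}\times{\cal P}_d^{M+1}$. Let $(V,W,g)$ be a general point of $X$. Since $\dim X'\geq\dim{\cal B}_k$, the fibre of $X'$ over $g$ has dimension at least $s$.

The $g_p$ are $M+1$ general elements of $W$. On the blow-up of the base ideal of $W$ in ${\mathbb P}$, the corresponding sections of the moving part have no common zero. So this base ideal is integral over the ideal sheaf generated by the $g_p$. If now $(V',W',g)\in X$, then every divisor over $V'$ satisfies
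$$
v(W)=\min_pv(g_p)\geq v(W').
$$
Hence $(V',W)\in{\cal R}$, and the fibre of ${\cal R}$ over $W$ has dimension at least $s$.\vspace{0.1cm}

{\it Step 2: degenerating $W$.} Let $\overline{\cal R}$ be the closure of ${\cal R}$ in ${\cal F}\times{\mathbb G}$. The points of ${\mathbb G}$ over which the fibre of $\overline{\cal R}$ has dimension at least $s$ form a non-empty closed Borel-invariant set. By Borel's fixed point theorem it contains a fixed point $W_0$.

A component of maximal dimension of the fibre over $W_0$ has codimension at most $\frac32\varepsilon N+(M+1)N_d\leq2\varepsilon N$ in ${\cal F}$. Therefore it meets ${\cal U}$. As ${\cal R}$ is closed in ${\cal U}\times{\mathbb G}$, the hypersurfaces $V$ with $(V,W_0)\in{\cal R}$ form a non-empty set of dimension at least $s$.\vspace{0.1cm}

{\it Step 3: these hypersurfaces lie in ${\cal B}_{k+1}$.} Let $V$, $D$, $E$ satisfy (\ref{traded}) with $W=W_0$. For each $r$ let $y_r$ be a general linear combination of $x_1,\dots,x_r$, so that $v(y_r)=\omega_r$. Being Borel-fixed, $W_0$ is spanned by monomials in the $y_r$.

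There are $(2^{-240}+o(1))N_d$ monomials of degree $d$ in the $M-239$ variables $y_{241},\dots,y_{M+1}$. By the definition of ${\mathbb G}$, fewer than $1/40$ of them lie outside $W_0$. So Lemma 2 and (\ref{weights}) give
$$
\mu\,v(W_0)\leq\sum_{r\geq241}\omega_r\leq\sigma+12\,\omega_{241}\leq\sigma+\frac A{20}\leq\sigma+\frac a{10}.
$$
Since $\frac98+\frac1{10}<\frac54$, we obtain from (\ref{traded}) that
$$
\alpha_{k+1}a<\beta_{k+1}\delta+\sigma.
$$
This inequality persists when $D$ is replaced by its prime component with the largest $\delta$. As $\beta_{k+1}\leq\alpha_{k+1}$ and $M\leq\alpha_{k+1}$, it implies
$$
a<\delta+\omega_{c+1}.
$$
By (R3) the degree $n$ of that component exceeds $d$. If we had $\codim_V\varphi(E)<c$, then $\varphi(E)\not\subset\Lambda_{c+1}$ and $\omega_{c+1}=0$, contradicting (\ref{low}). Thus $V\in{\cal B}_{k+1}$.

This proves Proposition 3, and with it Theorems 1 and 2. Q.E.D.

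\end{document}
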